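\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Forest Minors and One-Sided Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C83, 05C85, 68W20}

\begin{abstract}
Czumaj, Goldreich, Ron, Seshadhri, Shapira, and Sohler proved that $H$-minor-freeness of bounded-degree graphs can be tested with one-sided error, using a number of queries that does not depend on the size of the graph, exactly when $H$ is a forest. For a tree on $t$ vertices and proximity parameter $\eps$, their bound on the number of queries is $\exp(\eps^{-O(t)})$. We prove that $O(\eps^{-1}\log(1/\eps))$ queries suffice, for every minor-closed class that excludes a forest. This cannot be improved: that many queries are needed to test whether the pathwidth is at most $p$, for each $p\geq 1$. We also give a tester whose number of queries is polynomial in $1/\eps$, the maximum degree, and the size of the forest simultaneously.
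\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a finite set of graphs, and call a graph \emph{$\F$-minor-free} if it has no minor in $\F$. We consider the task of finding a member of $\F$ as a minor of a large graph while reading very little of that graph. In the model of Goldreich and Ron~\cite{GR}, the input $G$ has vertex set $\{1,\dots,n\}$ and maximum degree at most $d$, where $n$ and $d$ are known. A \emph{query} $(v,i)$ returns the $i$-th neighbour of $v$, or reports that there is none. The graph $G$ is \emph{$\eps$-far} from a class of graphs if it cannot be turned into a member of the class by adding or deleting at most $\eps dn$ edges. A \emph{one-sided tester} for the class is a randomized algorithm that always accepts members of the class, and rejects $\eps$-far graphs with probability at least $2/3$.

Several familiar search problems are of this kind. A one-sided tester has to find a long path if $\F$ consists of a path, a tree with many leaves if $\F$ consists of a star, and a cycle if $\F=\{K_3\}$. By the graph minor theorem~\cite{RS20}, every minor-closed class is described by some finite set $\F$.

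If the tester may also err on members of the class, then the number of queries need not depend on $n$, as shown by Benjamini, Schramm, and Shapira~\cite{BSS}. Kumar, Seshadhri, and Stolman~\cite{KSS2} later made this number polynomial in $d/\eps$. Such testers rely on statistics, and need not see a forbidden minor when they reject. One-sided testing is harder. Czumaj, Goldreich, Ron, Seshadhri, Shapira, and Sohler~\cite{CGRSS} proved that it takes $\Omega(\sqrt n)$ queries if $\F=\{H\}$ and $H$ has a cycle, and an $n^{1/2+o(1)}$ upper bound for every $\F$ was obtained in~\cite{KSS1}.

Forests are the exception. For these, Czumaj et al.~\cite{CGRSS} gave a one-sided tester whose number of queries is independent of $n$. That number is very large, however: for a tree on $t$ vertices their bound is
$$
d^{O(D)}, \qquad\text{where } D=t\,(16d/\eps)^{4t+2}.
$$
They obtained better bounds in special cases, such as stars and paths. Their work leaves open the true cost of finding forest minors, and in particular whether it is polynomial in $1/\eps$. We know of no later improvement for general trees.

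Our main result is that the cost is almost linear in $1/\eps$.

\begin{theorem}
\label{thm:main}
Let $\F$ be a set of $q$ graphs, each with at most $t$ vertices, one of which is a forest. Then $\F$-minor-freeness has a one-sided tester that makes at most $2^{O(td)}\,(q/\eps)\log(q/\eps)$ queries.
\end{theorem}

Since trees have unbounded pathwidth, Theorem~\ref{thm:main} applies to the class of graphs of pathwidth at most $p$. For this class we prove a matching lower bound.

\begin{corollary}
\label{cor:pw}
For fixed $p\geq1$ and $d\geq 2p$, the query complexity of one-sided testing for pathwidth at most $p$ is $\Theta(\eps^{-1}\log(1/\eps))$.
\end{corollary}

Thus the dependence on $\eps$ in Theorem~\ref{thm:main} is optimal. The forest cannot be dispensed with either, by the $\Omega(\sqrt n)$ bound above. The exponential dependence on $t$ and $d$ can be removed, at the price of a larger power of $1/\eps$.

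\begin{theorem}
\label{thm:poly}
Let $\F$ be as in Theorem~\ref{thm:main}. Then $\F$-minor-freeness has a one-sided tester that makes at most $(qtd/\eps)^{c}$ queries, where $c$ is an absolute constant.
\end{theorem}

Theorem~\ref{thm:poly} appears to be new even when $\F$ consists of a path. There the bound in~\cite{CGRSS} is exponential in $t$, and a polynomial bound was obtained by Reznik~\cite{Reznik} for inputs without cycles.

Both proofs start from the idea with which Fiorini, Joret, and Wood~\cite{FJW} established a linear Erd\H{o}s--P\'osa bound for forest minors. They grow a ball around a vertex. Fast growth yields a small model of the tree, and slow growth yields a separation of bounded order that cuts off a large piece of bounded pathwidth. Hence models can be removed one at a time, at a bounded cost each.

Their theorem implies that a graph which is $\eps$-far from excluding a tree has $\Omega(\eps n)$ disjoint models of size $O(1/\eps)$. This alone does not give an efficient tester, since a search that starts inside a model may get lost outside it. For Theorem~\ref{thm:main} we keep the separations as well as the models, using the sharper form of the argument due to Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM}. This gives $\Omega(\eps n)$ disjoint connected sets, each containing a model and each left by a \emph{bounded} number of edges. In Section~\ref{sec:search} we show that such a set can be read from any of its vertices with a linear number of queries, whatever lies outside it. The two ingredients are combined in Section~\ref{sec:proof}. For Theorem~\ref{thm:poly}, proved in Section~\ref{sec:poly}, we return to ball growing, but with balls defined by a random walk. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:further} goes beyond minor-closed classes.

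Some other work is close to ours. The tester in~\cite{CGRSS} also rests on a dichotomy between tree minors and sparse cuts, but it reads whole balls of radius $D$. Forster et al.~\cite{FNSYY} find one small cut around a given vertex with linearly many queries, whereas we must cover a set that we cannot recognize. For this we use the fault-tolerant subgraphs of Baswana, Choudhary, and Roditty~\cite{BCR}. Sampling at several scales is a standard device, used for instance to test connectivity~\cite{GR,BRY}. Finally, peeling off level sets of a random walk, and building a minor from random walks when this fails, is the strategy of~\cite{KSS1}. The proof of Lemma~\ref{lem:growth} adapts the sharp-drop argument of Andersen and Chung~\cite{AC}.

\section{Definitions and Preliminaries}
\label{sec:prelim}

Throughout, $G$ is a simple graph with $n$ vertices and maximum degree at most $d$. We assume that $d,t\geq2$ and $\eps\leq 1/2$. The function $\log$ has base $2$. A set $A\subseteq V(G)$ is \emph{connected} if $G[A]$ is connected, and $\partial(A)$ is the set of edges of $G$ with exactly one end in $A$.

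A \emph{path decomposition} of a graph is a sequence $B_1,\dots,B_p$ of vertex sets, called \emph{bags}, such that the ends of each edge share a bag and the bags containing any given vertex form a nonempty interval. The \emph{pathwidth} is the least $w$ for which there is a path decomposition with bags of size at most $w+1$.

For a connected graph $J$, let $\tau_J(G)$ be the least size of a set $X$ such that $G-X$ has no $J$-minor. A class $\C$ of graphs is \emph{additive hereditary} if it contains the null graph and is closed under induced subgraphs and disjoint unions. We write $\tau_\C(G)$ for the least size of a set $X$ with $G-X\in\C$.

To \emph{open} a vertex $v$ is to make all $d$ queries $(v,i)$. The \emph{seen graph} is the spanning subgraph of $G$ formed by the edges revealed so far. Our testers for $\F$ reject if and only if the seen graph has a minor in $\F$, so they never reject an $\F$-minor-free graph. It suffices to bound the expected number of queries by some $N$ and to reject far graphs with probability at least $9/10$. Indeed, stopping after $10N$ queries then lowers the rejection probability by at most $1/10$.

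We use two known results. The first comes from Diestel's proof~\cite{Diestel} of the excluded forest theorem of Bienstock, Robertson, Seymour, and Thomas~\cite{BRST}, and is stated in this form in~\cite{DJMM}.

\begin{theorem}[\cite{Diestel,DJMM}]
\label{thm:diestel}
Let $T$ be a tree on $t$ vertices and let $G$ have pathwidth at least $t-1$. Then there is a set $Y\subseteq V(G)$ such that $G[Y]$ has a $T$-minor, and $G[Y]$ has a path decomposition with bags of size at most $t$ whose last bag contains every vertex of $Y$ with a neighbour outside $Y$.
\end{theorem}

\begin{theorem}[\cite{BCR}]
\label{thm:bcr}
Let $D$ be a digraph, let $v\in V(D)$, and let $b\geq1$. Then $D$ has a spanning subdigraph $D'$ of maximum in-degree at most $2^b$ such that, for every set $Z$ of at most $b$ arcs, the same vertices are reachable from $v$ in $D-Z$ and in $D'-Z$.
\end{theorem}

The next two lemmas deal with disconnected members of $\F$.

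\begin{lemma}
\label{lem:components}
If $|\F|=q$ and $G$ is $\eps$-far from being $\F$-minor-free, then there is $H\in\F$ such that $\tau_J(G)>\eps n/q$ for every component $J$ of $H$.
\end{lemma}
\begin{proof}
Otherwise, for each $H\in\F$ there are a component $J_H$ and a set $X_H$ of at most $\eps n/q$ vertices such that $G-X_H$ has no $J_H$-minor. Since $|X_H|<n$, we have $J_H\neq K_1$. Delete all edges incident with $\bigcup_H X_H$; there are at most $\eps dn$ of them. The vertices of $X_H$ become isolated, and $J_H$ is connected and has an edge, so no $J_H$-minor remains. The resulting graph is $\F$-minor-free, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:disjoint}
Let $c\leq t$ and $r=t^2(b+1)$. Suppose that each of $\A_1,\dots,\A_c$ consists of $r$ pairwise disjoint connected sets $A$ with $|\partial(A)|\leq b$. Then there are pairwise disjoint sets $A_1\in\A_1,\dots,A_c\in\A_c$.
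\end{lemma}
\begin{proof}
Fix $i<j$. If $A\in\A_i$ meets $B\in\A_j$, then either $A\subseteq B$ or $G[A]$ contains an edge of $\partial(B)$. There are at most $r$ pairs of the first kind and at most $br$ of the second. So if each $A_i$ is chosen uniformly and independently, then $A_i$ meets $A_j$ with probability at most $(b+1)/r=1/t^2$. There are fewer than $t^2$ pairs $i<j$.
\end{proof}

\section{A Search Operation}
\label{sec:search}

Suppose that $v$ lies in a small connected set $A$ that is left by few edges. Breadth-first and depth-first search may both spend almost all their queries outside $A$. The following procedure spends a fixed proportion of them inside $A$ until $A$ is exhausted, for all such sets at once.

\begin{lemma}
\label{lem:search}
There is a deterministic procedure $\mathrm{Search}(v,m,b)$ that makes at most $2^b dm$ queries and opens all vertices of every connected set $A$ with $v\in A$, $|A|\leq m$, and $|\partial(A)|\leq b$.
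\end{lemma}
\begin{proof}
The procedure runs for $m$ rounds. At the start of a round, let $O$ be the set of vertices it has opened. Let $\Phi$ be the set of vertices outside $O$ that are equal to $v$ or have a neighbour in $O$. Define a digraph $D$ on $O\cup\Phi\cup\{z\}$, where $z$ is a new vertex, with
\begin{itemize}
\item an arc $(x,y)$ whenever $x\in O$ and $xy\in E(G)$, and
\item an arc $(y,z)$ for each $y\in\Phi$.
\end{itemize}
This digraph is known without further queries. Take $D'$ as in Theorem~\ref{thm:bcr} and open the in-neighbours of $z$ in $D'$. The round costs at most $2^bd$ queries.

Let $A$ be as in the statement, and suppose that $A\not\subseteq O$ at the start of a round. Let $Z$ be the set of arcs of $D$ from $A$ to $V(G)-A$, so that $|Z|\leq b$. Follow a path in $G[A]$ from $v$ to $A-O$ up to its first vertex outside $O$. That vertex is in $\Phi$, and hence $z$ is reachable from $v$ in $D-Z$. Thus there is a directed path from $v$ to $z$ in $D'-Z$. All its vertices other than $z$ lie in $A$, so its penultimate vertex is in $A\cap\Phi$ and is opened in this round. Therefore $A\subseteq O$ after $m$ rounds.
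\end{proof}

For the rest of this section and the next, let
$$
b:=4td, \qquad r:=t^2(b+1), \qquad C:=32tr.
$$
For $0<\alpha\leq 1/2$, an \emph{$\alpha$-family} in $G$ is a collection of at least $\alpha n/(4t)$ pairwise disjoint connected sets $A$, each with $|\partial(A)|\leq b$ and $|A|\leq 4t/\alpha$. A large set is expensive to read but easy to hit, and the two effects cancel.

\begin{lemma}
\label{lem:sample}
If $\alpha n\geq C$, then there is a randomized procedure that makes $2^{O(td)}\alpha^{-1}\log(1/\alpha)$ queries in expectation and has the following property. For each $\alpha$-family $\A$, with probability at least $1-1/(10t)$ it opens all vertices of at least $r$ members of $\A$.
\end{lemma}
\begin{proof}
For each $j\in\{0,1,\dots,\lceil\log(4t/\alpha)\rceil\}$, select each vertex independently with probability $p_j:=C/(\alpha n2^j)$, and run $\mathrm{Search}(v,2^j,b)$ from every selected vertex $v$. The expected number of queries for each $j$ is at most $2^bdC/\alpha$, which gives the stated bound.

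Given $A\in\A$, let $j$ satisfy $2^{j-1}<|A|\leq 2^j$. Say that $A$ is \emph{caught} if one of its vertices is selected for this $j$. By Lemma~\ref{lem:search}, all vertices of a caught set are opened. The probability that $A$ is caught is
$$
1-(1-p_j)^{|A|}\geq 1-e^{-C/(2\alpha n)}\geq \frac{C}{4\alpha n}.
$$
These events are independent, because the members of $\A$ are disjoint. So the number of caught sets has mean $\mu\geq C/(16t)=2r$ and variance at most $\mu$. By Chebyshev's inequality, it is less than $r$ with probability at most $4/\mu\leq 2/r\leq 1/(10t)$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

It remains to find an $\alpha$-family whose members contain forbidden minors. The next lemma strengthens the linear Erd\H{o}s--P\'osa bound of~\cite{FJW} for graphs of bounded degree. The peeling in its proof is that of~\cite{DJMM}; we additionally count the edges between the pieces.

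\begin{lemma}
\label{lem:family}
Let $T$ be a tree on $t$ vertices, and let $\C$ be an additive hereditary class in which no graph has a $T$-minor. If $\tau_\C(G)\geq\alpha n$, then $G$ has an $\alpha$-family $\A$ such that $G[A]\notin\C$ for every $A\in\A$.
\end{lemma}
\begin{proof}
Let $G_1:=G$, and suppose that an induced subgraph $G_i\notin\C$ has been defined. There is a set $Y\subseteq V(G_i)$ with $G[Y]\notin\C$ and a path decomposition $B_1,\dots,B_p$ of $G[Y]$, with bags of size at most $t$, such that $B_p$ contains every vertex of $Y$ with a neighbour in $G_i-Y$. Indeed, if $G_i$ has pathwidth at least $t-1$ this follows from Theorem~\ref{thm:diestel}, and otherwise we take $Y=V(G_i)$.

Let $j$ be least such that $G[B_1\cup\dots\cup B_j]\notin\C$, and put
$$
Y_i:=B_1\cup\dots\cup B_j,\qquad X_i:=B_j,\qquad G_{i+1}:=G_i-Y_i.
$$
By the choice of $j$, we have $G[Y_i-X_i]\in\C$. Suppose that $u\in Y_i$ has a neighbour in $G_{i+1}$. If this neighbour is in $Y$, then $u$ lies in a bag of index greater than $j$, and otherwise $u\in B_p$. In both cases $u\in B_j=X_i$.

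Repeat this until $G_{k+1}\in\C$, and let $Y_{k+1}:=V(G_{k+1})$ and $X:=X_1\cup\dots\cup X_k$. The sets $Y_1,\dots,Y_{k+1}$ partition $V(G)$, and every edge between two of them has an end in $X$. Hence $G-X$ is a disjoint union of graphs in $\C$, and so
$$
kt\geq|X|\geq\alpha n .
$$
Moreover, $\sum_{i=1}^k|\partial(Y_i)|\leq 2d|X|\leq 2ktd$.

For each $i\leq k$, let $A_i$ be the vertex set of a component of $G[Y_i]$ that is not in $\C$. Then $\partial(A_i)\subseteq\partial(Y_i)$. Thus at most $k/2$ of the sets $A_i$ have $|\partial(A_i)|>4td$, and at most $k/4$ have $|A_i|>4n/k$. Since $4n/k\leq 4t/\alpha$ and $k/4\geq\alpha n/(4t)$, the remaining sets form an $\alpha$-family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a tree on $t$ vertices that contains a forest of $\F$ as a subgraph, and let $\alpha:=\eps/q$. If $\alpha n<C$, the tester reads the whole graph, using at most $dC/\alpha$ queries. Otherwise it runs the procedure of Lemma~\ref{lem:sample}.

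Suppose that we are in the second case and that $G$ is $\eps$-far from being $\F$-minor-free. Let $H$ be given by Lemma~\ref{lem:components}, and let $J_1,\dots,J_c$ be its components, where $c\leq t$. Let $\C_i$ be the class of graphs with neither a $J_i$-minor nor a $T$-minor. It is additive hereditary, since $J_i$ and $T$ are connected, and $\tau_{\C_i}(G)\geq\tau_{J_i}(G)>\alpha n$. Let $\A_i$ be the $\alpha$-family that Lemma~\ref{lem:family} provides for $\C_i$.

With probability at least $9/10$, the tester opens all vertices of $r$ members of $\A_i$ for every $i$. By Lemma~\ref{lem:disjoint}, among these there are pairwise disjoint sets $A_1\in\A_1,\dots,A_c\in\A_c$. The seen graph contains each $G[A_i]$. If one of these subgraphs has a $T$-minor, then the seen graph has the forest of $\F$ as a minor. Otherwise $G[A_i]$ has a $J_i$-minor for each $i$, and the seen graph has an $H$-minor. In both cases the tester rejects.
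\end{proof}

\section{A Polynomial Bound}
\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. The plan is to grow a ball around each vertex, where the ball consists of the vertices that a random walk is likely to visit. A ball that grows slowly can be cut off by a small separator, and can be read by random walks. If all balls grow fast, then random walks rarely meet, and they trace out a model of the tree.

Let $T$ be a tree on $t$ vertices that contains a forest of $\F$ as a subgraph. Define
\begin{gather*}
\gamma:=\frac{\eps}{8q},\qquad K:=\frac{8d}{\gamma^2},\qquad \beta:=\frac{\gamma^2}{30t},\qquad
\ell:=\left\lceil\max\left\{\frac{45t^2}{\beta^3},\ \frac{K^2}{\gamma^2}\right\}\right\rceil,\\
\theta:=\frac1{4\ell^2},\qquad M:=\ell^3,\qquad R:=\frac{\ell}{\theta}=4\ell^3 .
\end{gather*}
All of these and their inverses are bounded by a polynomial in $qtd/\eps$. Since $\ell\geq1000$, we have $1+\ln R\leq\sqrt\ell$.

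A \emph{walk from $u$} is the following random process. It starts at $u$, and after each visit to a vertex it stops with probability $1/\ell$. If it does not stop, it chooses $i\in\{1,\dots,d\}$ uniformly and visits the $i$-th neighbour of the current vertex, or visits the current vertex again if there is no such neighbour. Let $g(u,v)$ be the expected number of visits to $v$. Then $Q(u,v):=g(u,v)/\ell$ is the probability that the walk ends at $v$.

Let $L$ be the Laplacian matrix of $G$ and let $\rho:=1-1/\ell$. Then
$$
g=\sum_{k\geq0}\rho^k\left(I-\tfrac1d L\right)^k=\left(\tfrac1\ell I+\tfrac\rho d L\right)^{-1}.
$$
So $g$ is symmetric and positive definite, and its row sums equal $\ell$. Projecting the indicator vector of a set $U$ onto the constant eigenvector gives
\begin{equation}
\label{eq:psd}
\sum_{x,y\in U}Q(x,y)\geq \frac{|U|^2}{n}.
\end{equation}
For a vertex $x$, the function $f:=g(x,\cdot)$ satisfies $\frac1\ell f+\frac\rho d Lf=\mathbf 1_x$. Summing over a set $B\subseteq V(G)$ and using $\rho\geq1/2$, we obtain
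\begin{equation}
\label{eq:flow}
\sum_{uv\in\partial(B),\ u\in B}\big(f(u)-f(v)\big)\leq 2d.
\end{equation}
Our balls are the sets $B(x,\lambda):=\{y: g(x,y)\geq\lambda\}$. Note that $|B(x,\theta)|\leq R$.

\begin{lemma}
\label{lem:growth}
For every $U\subseteq V(G)$ and $x\in U$, at least one of the following holds:
\begin{enumerate}[(a)]
\item for some $\lambda\geq\theta$, the set $S:=U\cap B(x,\lambda)$ is nonempty and has at most $2\gamma|S|$ neighbours in $U-S$;
\item $|U\cap B(x,\lambda)|\leq K/\lambda$ for every $\lambda\geq2\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (a) fails. Let $f:=g(x,\cdot)$ and $m(\lambda):=|U\cap B(x,\lambda)|$. Consider $\lambda\geq\theta$ with $m:=m(\lambda)>0$. More than $2\gamma m$ vertices $y\in U-B(x,\lambda)$ have a neighbour in $B(x,\lambda)$. All terms in~\eqref{eq:flow} are positive when $B=B(x,\lambda)$, so the numbers $\lambda-f(y)$ for these vertices sum to at most $2d$. Hence at most $\gamma m$ of them exceed $2d/(\gamma m)$, and
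$$
m\left(\lambda-\frac{2d}{\gamma m}\right)\geq(1+\gamma)m.
$$

Now let $\lambda_0\geq2\theta$ with $m(\lambda_0)>0$. As long as $\lambda_i\geq\theta$, put $\lambda_{i+1}:=\lambda_i-2d/(\gamma\, m(\lambda_i))$. Then $m(\lambda_i)\geq(1+\gamma)^im(\lambda_0)$. Since $G$ is finite, some $\lambda_i$ is less than $\theta$. Therefore
$$
\frac{\lambda_0}{2}\leq\lambda_0-\theta\leq\sum_{i\geq0}\frac{2d}{\gamma(1+\gamma)^im(\lambda_0)}\leq\frac{4d}{\gamma^2m(\lambda_0)},
$$
which gives (b).
\end{proof}

An \emph{attempt} from $u$ consists of $M+1$ independent walks from $u$. It \emph{succeeds} if the last walk ends at a vertex where none of the others ends, and its \emph{output} is then the last walk. The probability of succeeding with an output that ends at $v$ is
$$
w(u,v):=Q(u,v)\big(1-Q(u,v)\big)^M .
$$
Observe that $w(u,v)=w(v,u)\leq1/M$. Let $w(u):=\sum_vw(u,v)\leq 1$.

\begin{lemma}
\label{lem:mass}
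Suppose that $|U|\geq2\gamma n$ and that (b) of Lemma~\ref{lem:growth} holds for every $x\in U$. Then $\sum_u w(u)\geq\gamma^2n$.
\end{lemma}
\begin{proof}
Fix $x\in U$, and list the vertices $y$ of $U\cap B(x,2\theta)$ in order of nonincreasing $g(x,y)$. There are at most $R$ of them, and by (b) the $j$-th one has $g(x,y)\leq K/j$. So their total contribution to $\sum_y Q(x,y)$ is at most $K(1+\ln R)/\ell\leq K/\sqrt\ell\leq\gamma$.

By~\eqref{eq:psd}, we have $\sum_{x,y\in U}Q(x,y)\geq2\gamma|U|$. Hence the pairs with $g(x,y)<2\theta$ contribute at least $\gamma|U|\geq2\gamma^2n$ to this sum. Each such pair has $Q(x,y)<1/(2M)$, and thus $w(x,y)\geq Q(x,y)/2$.
\end{proof}

\begin{lemma}
\label{lem:tree}
There is a randomized procedure, making $(qtd/\eps)^{O(1)}$ queries in expectation, such that if $\sum_uw(u)\geq\gamma^2n$ then with probability at least $9/10$ the seen graph has a $T$-minor.
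\end{lemma}
\begin{proof}
Let $T'$ be obtained from $T$ by subdividing each edge twice. It has fewer than $3t$ nodes. Root it at a node $o$, and write $a^-$ for the parent of a node $a\neq o$.

A \emph{trial} starts by choosing a vertex $x_o$ of $G$ uniformly. It then treats the other nodes $a$, parents before children. For each of them it makes attempts from $x_{a^-}$ until one succeeds, lets $W_a$ be the output, and lets $x_a$ be the last vertex of $W_a$. We say that $W_a$ \emph{represents} the edge $a^-a$. The trial is abandoned if $\lceil30t/\beta\rceil$ attempts fail at one node. It is \emph{good} if it is not abandoned and any two edges of $T'$ without a common end are represented by vertex-disjoint walks.

\begin{claim}
After a good trial, the seen graph has a $T$-minor.
\end{claim}
\begin{proof}
For $a\in V(T)$, let $S_a$ be the union of the walks that represent the edges of $T'$ incident with $a$. They all contain $x_a$, so $S_a$ is connected. The subgraphs $S_a$ are pairwise disjoint. For each $aa'\in E(T)$, the walk representing the middle edge of the subdivided $aa'$ meets $S_a$ and $S_{a'}$. It is disjoint from every other $S_{a''}$, and from the walks representing the other middle edges. So it contains an $S_a$--$S_{a'}$ path, and these paths complete a model of $T$.
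\end{proof}

\begin{claim}
A trial is good with probability at least $0.7\gamma^2$.
\end{claim}
\begin{proof}
Let $\pi(u):=w(u)/\sum_vw(v)$. Consider a modified trial, in which $x_o$ has distribution $\pi$ and there is no limit on the number of attempts. Since $1/n\geq\gamma^2\pi(u)$ for all $u$, it suffices to show that with probability at least $0.7$ the modified trial stays within the limit and has the required disjointness.

Given $x_{a^-}=u$, we have $x_a=v$ with probability $w(u,v)/w(u)$. As $w$ is symmetric, every $x_a$ has distribution $\pi$. Call a vertex $u$ \emph{weak} if $w(u)<\beta$. The weak vertices have $\pi$-measure at most $\beta/\gamma^2=1/(30t)$, so the probability that some $x_a$ is weak is at most $1/10$. From a vertex that is not weak, $\lceil30t/\beta\rceil$ attempts all fail with probability at most $e^{-30t}\leq 1/(30t)$. So the probability that no $x_a$ is weak and the limit is exceeded is at most $1/10$.

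If $u$ is not weak, then given $x_{a^-}=u$, the probability that $W_a$ equals any particular walk is at most $1/\beta$ times the corresponding probability for an ordinary walk from $u$. In particular, $W_a$ visits a given vertex $y$ with probability at most $g(u,y)/\beta$, and its expected number of vertices is at most $\ell/\beta$.

Let $a^-a$ and $c^-c$ be edges of $T'$ without a common end, named so that the depth of $e:=a^-$ is at least that of $c^-$. Then $e\neq o$, and $c$ is not in the subtree rooted at $e$. Condition on $x_o$ and on the walks $W_h$ for all nodes $h\neq o$ outside this subtree. This determines $x_{c^-}$, $W_c$, and $x_{e^-}$. If $x_{e^-}$ is not weak, then $x_e$ takes each value with probability at most $1/(\beta M)$. Hence, for each vertex $y$, the conditional probability that $x_e$ is not weak and $W_a$ visits $y$ is at most
$$
\sum_u\frac1{\beta M}\cdot\frac{g(u,y)}{\beta}=\frac{\ell}{\beta^2M}.
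$$
Sum over the vertices $y$ of $W_c$, and take the expectation over the event that $x_{c^-}$ and $x_{e^-}$ are not weak. We find that the probability that $W_a$ meets $W_c$ while no $x_h$ is weak is at most $\ell^2/(\beta^3M)=1/(\beta^3\ell)\leq1/(45t^2)$. There are fewer than $9t^2/2$ pairs of edges, which contribute at most $1/10$ in total.
\end{proof}

The procedure runs $\lceil4/\gamma^2\rceil$ independent trials. The probability that none is good is at most $e^{-2.8}<1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If $n\leq tR/\gamma$, the tester reads the whole graph. Otherwise it runs the procedure of Lemma~\ref{lem:tree}, followed by $t$ batches of $\lceil10t/\gamma\rceil$ \emph{probes}. A probe chooses a vertex $v$ uniformly and repeats the following $R^3$ times: run a walk from $v$, run a second walk from the end of the first, and open the vertex where the second walk ends. The expected number of queries is polynomial in $qtd/\eps$.

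Suppose that $n>tR/\gamma$ and that $G$ is $\eps$-far from being $\F$-minor-free. For the analysis, start with $U:=V(G)$ and $X:=\emptyset$. While (a) of Lemma~\ref{lem:growth} holds for some $x\in U$, declare the set $S$ to be a \emph{piece}, add its neighbours in $U-S$ to $X$, and remove $S$ and these neighbours from $U$. At the end $|X|\leq2\gamma n$, and (b) holds for every $x\in U$. Moreover, each component of $G-X$ lies in $U$ or in a single piece.

{\bf Case 1: $|U|\geq2\gamma n$.} By Lemmas~\ref{lem:mass} and~\ref{lem:tree}, the tester sees a $T$-minor with probability at least $9/10$.

{\bf Case 2: $|U|<2\gamma n$.} Let $H$ be given by Lemma~\ref{lem:components}, with components $J_1,\dots,J_c$. Let $V_i$ be the union of the pieces $S$ such that $G[S]$ has a $J_i$-minor. Deleting $X\cup U\cup V_i$ destroys all $J_i$-minors, and $\tau_{J_i}(G)>8\gamma n$. Thus $|V_i|>4\gamma n$.

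Each piece $S$ is contained in a ball $B(x,\theta)$, so $|S|\leq R$. If $v,y\in S$, then two consecutive walks starting from $v$ end at $y$ with probability at least $Q(v,x)Q(x,y)\geq R^{-2}$. Hence a probe that chooses a vertex of $S$ opens all of $S$ with probability at least $1-Re^{-R}\geq1/2$.

Suppose that the first $i-1$ batches have opened distinct pieces $S_1\subseteq V_1,\dots,S_{i-1}\subseteq V_{i-1}$. These cover at most $tR<\gamma n$ vertices. So each probe of the $i$-th batch opens a new piece contained in $V_i$ with probability at least $\gamma$, and the whole batch fails to do so with probability at most $e^{-10t}$. Thus, with probability at least $9/10$, the seen graph contains disjoint models of $J_1,\dots,J_c$, and the tester rejects.
\end{proof}

\section{A Lower Bound}
\label{sec:lower}

The logarithm in Theorem~\ref{thm:main} arises because the tester does not know how large the models are. We show that this cost is real. Together with Theorem~\ref{thm:main}, the next proposition proves Corollary~\ref{cor:pw}.

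\begin{proposition}
Fix $p\geq1$ and $d\geq2p$. If $\eps$ is small enough and $n$ is large enough in terms of $\eps$, then every one-sided tester for pathwidth at most $p$ makes at least $\log(1/\eps)/(16\eps dp)$ queries on some $n$-vertex graph.
\end{proposition}
\begin{proof}
The \emph{$p$-th power} of a graph is obtained by joining all pairs of vertices at distance at most $p$. The $p$-th power of a path has pathwidth at most $p$. The $p$-th power of a cycle of length at least $2p+2$ is $2p$-regular, and so has pathwidth greater than $p$. In both graphs we list the neighbours of a vertex in the order of their offsets $+1,-1,\dots,+p,-p$.

Let $\Sigma$ be the set of powers of two $s$ with $2p+2\leq s\leq1/(4\eps d)$. For small $\eps$ we have $|\Sigma|\geq\frac12\log(1/\eps)$. Let $k:=\lfloor\eps dn\rfloor+1\leq2\eps dn$. For $s\in\Sigma$, let $G_s$ be the $p$-th power of the disjoint union of $k$ cycles of length $s$ and a path on the remaining $n-ks\geq n/2$ vertices. An edge must be deleted from each of the first $k$ components to reach pathwidth at most $p$, so $G_s$ is $\eps$-far. We name its vertices $1,\dots,n$ uniformly at random.

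Consider a one-sided tester that makes at most $N$ queries. We may assume that $N\leq|\Sigma|/\eps$. In an \emph{ideal run}, its queries are answered as follows. Whenever it queries a name that has not yet appeared, this name is given to vertex $0$ of a new copy of the $p$-th power of the two-way infinite path $\mathbb Z$. Each vertex returned for the first time receives a uniformly random unused name. For large $n$, the answers are consistent with some naming of the $p$-th power of the $n$-vertex path. Hence the ideal run accepts with probability $1$. Let $x_i$ be the number of queries made in the $i$-th copy. Then $\sum_ix_i\leq N$, and any two vertices encountered in the $i$-th copy differ by at most $px_i$.

Choose vertices $z_1,\dots,z_N$ of $G_s$ uniformly and independently of each other and of the ideal run. Map the vertices encountered in the $i$-th copy to $G_s$ by sending $0$ to $z_i$ and preserving offsets. In a run on $G_s$, given the past, a new name belongs to a uniformly random unnamed vertex, and a newly returned vertex has a uniformly random unused name. So we can couple the two runs to agree for as long as this map is injective and avoids the first and last $p$ vertices of the path.

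With probability $1-o(1)$ as $n\to\infty$, the vertices $z_i$ are pairwise at distance more than $2N$, and at distance more than $N$ from those $2p$ vertices. In that case the runs agree unless, for some $i$, the vertex $z_i$ lies on one of the cycles and $px_i\geq s$. Each $z_i$ lies on a cycle with probability $ks/n\leq2\eps ds$. As the tester rejects $G_s$ with probability at least $2/3$, for large $n$ we get
$$
\tfrac12\leq 2\eps ds\cdot\mathbb E\,\big|\{i: px_i\geq s\}\big| .
$$
Sum this over $s\in\Sigma$. The powers of two not exceeding $px_i$ add up to at most $2px_i$, so $|\Sigma|/2\leq4\eps dpN$. The proposition follows.
\end{proof}

\section{Further Implications}
\label{sec:further}

Lemma~\ref{lem:family} does not require $\C$ to be minor-closed. Our first tester therefore applies to other classes too, such as the graphs of bandwidth at most $p$ and the graphs of cutwidth at most $p$.

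\begin{proposition}
Let $\C$ be an additive hereditary class of bounded pathwidth with $K_1\in\C$. For fixed $d$, the class $\C$ has a one-sided tester that makes $O(\eps^{-1}\log(1/\eps))$ queries.
\end{proposition}
\begin{proof}
Let $T$ be a tree whose pathwidth exceeds that of every graph in $\C$, and let $t:=|V(T)|$. If $\eps n<C$, open every vertex. Otherwise run the procedure of Lemma~\ref{lem:sample} with $\alpha=\eps$. Reject if the opened vertices induce a graph outside $\C$, which never happens when $G\in\C$.

If $G-X\in\C$, then deleting the edges incident with $X$ turns $G$ into a member of $\C$. So an $\eps$-far graph has $\tau_\C(G)>\eps n$. By Lemmas~\ref{lem:family} and~\ref{lem:sample}, with probability at least $9/10$ the tester opens a set $A$ with $G[A]\notin\C$, and rejects.
\end{proof}

\section{Open Problems}

Let $F$ be a forest with at least one edge, and let $d\geq3$. Testing $F$-minor-freeness takes $\Omega(1/\eps)$ queries, as one sees by hiding $\lfloor\eps dn\rfloor+1$ copies of a subcubic tree with an $F$-minor among isolated vertices. For a single excluded forest, Theorem~\ref{thm:main} is thus tight only up to the factor $\log(1/\eps)$. The construction of Section~\ref{sec:lower} does not close this gap, because every tree minor of the $p$-th power of a cycle is also a minor of the $p$-th power of a long path. Do $O(1/\eps)$ queries suffice when every member of $\F$ is a forest?

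We also do not know whether the two upper bounds can be achieved together. Is there a one-sided tester for each $t$-vertex forest that makes $(td)^{O(1)}\eps^{-1}\log(1/\eps)$ queries?

\begin{thebibliography}{99}

\bibitem{AC}
R.~Andersen and F.~Chung.
Detecting sharp drops in PageRank and a simplified local partitioning algorithm.
In \emph{Proc. TAMC 2007}, pages 1--12.

\bibitem{BCR}
S.~Baswana, K.~Choudhary, and L.~Roditty.
Fault-tolerant subgraph for single-source reachability: general and optimal.
\emph{SIAM J. Comput.}, 47(1):80--95, 2018.

\bibitem{BSS}
I.~Benjamini, O.~Schramm, and A.~Shapira.
Every minor-closed property of sparse graphs is testable.
\emph{Adv. Math.}, 223(6):2200--2218, 2010.

\bibitem{BRY}
P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev.
$L_p$-testing.
In \emph{Proc. STOC 2014}, pages 164--173.

\bibitem{BRST}
D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas.
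Quickly excluding a forest.
\emph{J. Combin. Theory Ser. B}, 52(2):274--283, 1991.

\bibitem{CGRSS}
A.~Czumaj, O.~Goldreich, D.~Ron, C.~Seshadhri, A.~Shapira, and C.~Sohler.
Finding cycles and trees in sublinear time.
\emph{Random Structures Algorithms}, 45(2):139--184, 2014.

\bibitem{Diestel}
R.~Diestel.
Graph minors I: a short proof of the path-width theorem.
\emph{Combin. Probab. Comput.}, 4(1):27--30, 1995.

\bibitem{DJMM}
V.~Dujmovi\'c, G.~Joret, P.~Micek, and P.~Morin.
Tight bound for the Erd\H{o}s--P\'osa property of tree minors.
\emph{Combin. Probab. Comput.}, 34, 2025.

\bibitem{FJW}
S.~Fiorini, G.~Joret, and D.~R.~Wood.
Excluded forest minors and the Erd\H{o}s--P\'osa property.
\emph{Combin. Probab. Comput.}, 22(5):700--721, 2013.

\bibitem{FNSYY}
S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai.
Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms.
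In \emph{Proc. SODA 2020}, pages 2046--2065.

\bibitem{GR}
O.~Goldreich and D.~Ron.
Property testing in bounded degree graphs.
\emph{Algorithmica}, 32(2):302--343, 2002.

\bibitem{KSS1}
A.~Kumar, C.~Seshadhri, and A.~Stolman.
Finding forbidden minors in sublinear time: a $n^{1/2+o(1)}$-query one-sided tester for minor closed properties on bounded degree graphs.
In \emph{Proc. FOCS 2018}. arXiv:1805.08187.

\bibitem{KSS2}
A.~Kumar, C.~Seshadhri, and A.~Stolman.
Random walks and forbidden minors II: a $\mathrm{poly}(d\eps^{-1})$-query tester for minor-closed properties of bounded-degree graphs.
In \emph{Proc. STOC 2019}. arXiv:1904.01055.

\bibitem{Reznik}
A.~Reznik.
\emph{Finding $k$-paths in cycle-free graphs}.
Master's thesis, Weizmann Institute of Science, 2011.

\bibitem{RS20}
N.~Robertson and P.~D.~Seymour.
Graph minors. XX. Wagner's conjecture.
\emph{J. Combin. Theory Ser. B}, 92(2):325--357, 2004.

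\end{thebibliography}

\end{document}
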